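\documentclass{article}
\usepackage{amssymb,amsmath,amsthm,enumitem}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\eps}{\varepsilon}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\bZ}{\mathbf Z}
\newcommand{\1}{\mathbf 1}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\HS}{\mathrm{HS}}

\title{Nilmanifold optimizers and first-order symmetry breaking\\ for arithmetic progressions in dense random sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $N$ be prime, and let $A\subseteq\ZZ/N\ZZ$ contain each element independently with a fixed probability $p$. We consider the event that the density of $k$-term progressions in $A$ deviates, upward or downward, to $r^k$. We prove that its exponential rate converges to a minimum of relative entropy, attained by a continuous function on a finite-dimensional nilmanifold. A single nilmanifold describes the conditioned set to every accuracy in the Gowers norm. These results hold for all translation-invariant linear patterns. For progressions, we show that the replica-symmetric phase is the region between two continuous curves, given by variational formulas, and that the transition is of first order at every point of both curves. It follows that the convex-minorant criterion of Bhattacharya, Ganguly, Shao, and Zhao is not sharp for any $k\ge3$ and any $r\in(0,1)$, which answers their question. We also locate the upper-tail boundary asymptotically as $r\to0$, and up to a constant factor in $\log(1/p)$ as $r\to1$.
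\end{abstract}

\section{Introduction}

Let $N$ be a prime, write $\ZZ_N=\ZZ/N\ZZ$, and let $A$ be the random subset of $\ZZ_N$ that contains each element independently with probability $p$. For $k\ge3$ and $f:\ZZ_N\to\RR$, put
\[
 T(f)=\EE_{x,d\in\ZZ_N}f(x)f(x+d)\cdots f(x+(k-1)d).
\]
For fixed $p$, the progression density $T(\1_A)$ is typically $p^k+o(1)$. We ask how unlikely a deviation by a constant factor is, and what $A$ looks like when one occurs.

The upper tail is well understood when $p\to0$. Warnke~\cite{Warnke} found the order of its exponent for random subsets of an interval. Chatterjee and Dembo~\cite{CD} reduced the case $k=3$ to an entropy minimization problem in $N$ variables. Using work of Eldan~\cite{Eldan}, Bhattacharya, Ganguly, Shao, and Zhao~\cite{BGSZ} extended the reduction to all $k$ and solved the minimization problem asymptotically as $p\to0$. Harel, Mousset, and Samotij~\cite{HMS} later treated much smaller $p$. In this sparse regime, the cheapest way to gain a constant factor is to plant an interval.

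Here $p$ is fixed. For $r\in(0,1)\setminus\{p\}$, let
\[
 \cE_{p,r}=\{T(\1_A)\ge r^k\}\quad\text{if }r>p,
 \qquad
 \cE_{p,r}=\{T(\1_A)\le r^k\}\quad\text{if }r<p.
\]
Changing the density uniformly from $p$ to $r$ costs $J_p(r)$ per element, where
\[
 J_p(z)=z\log\frac zp+(1-z)\log\frac{1-z}{1-p}.
\]
The pair $(p,r)$ is \emph{replica symmetric} if this strategy is optimal, and \emph{symmetry breaking} otherwise. For subgraph counts in dense random graphs, Chatterjee and Varadhan~\cite{CV} expressed the limiting rate as a minimum over graphons, and Lubetzky and Zhao~\cite{LZ} found the replica-symmetric phase for upper tails of regular subgraphs. Finding analogues for progressions is one of the open problems in Chatterjee's survey~\cite{Cha}. The following sufficient condition is the main earlier result on this phase diagram; see also Mukherjee and Bhattacharya~\cite{MB} for general regular hypergraphs.

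\begin{theorem}[Bhattacharya--Ganguly--Shao--Zhao criterion, informal version~\cite{BGSZ}]\label{thm:bgsz}
Let $0<p\le r<1$. If $(r^{k/2},J_p(r))$ lies on the convex minorant of $x\mapsto J_p(x^{2/k})$, then $(p,r)$ is replica symmetric.
\end{theorem}

The authors of~\cite{BGSZ} left open whether this condition describes the whole phase, and expected that it does not. To our knowledge, the nature of the transition and the structure of the conditioned set beyond it were also unknown. We resolve these questions as follows.

\begin{theorem}[Informal main results]
Let $k\ge3$.
\begin{enumerate}[label=(\alph*)]
\item For all $p\ne r$, the limit of $-N^{-1}\log\PP(\cE_{p,r})$ along the primes exists. Conditioned on $\cE_{p,r}$, the set $A$ resembles a random set whose inclusion probabilities form a nilsequence. The underlying nilmanifold depends only on $k,p,r$, and not on the accuracy of the approximation.
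\item There are continuous functions $p_+(r)<r<p_-(r)$ such that replica symmetry holds exactly when $p_+(r)\le p\le p_-(r)$. Across either curve, the density of the conditioned set jumps. For every $r$, Theorem~\ref{thm:bgsz} misses an interval of replica-symmetric values $p<r$.
\end{enumerate}
\end{theorem}

The signs refer to the upper and lower tails. For $k=3$, part~(a) says that boundedly many frequencies account for all the structure created by the conditioning. A regularity lemma gives an approximation of this kind for every set, but with a dimension that grows as the error decreases. Part~(a) is thus an arithmetic counterpart of the finite block structure studied for graphons by Kenyon, Radin, Ren, and Sadun~\cite{KRRS}. Part~(b) contrasts with upper tails of regular subgraphs, where Lim, Im, Kim, Nam, and Yang~\cite{LIKNY} showed that the optimizer leaves the constant continuously.

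\subsection{The variational problem on nilmanifolds}

A \emph{pattern} is a finite set $S\subset\ZZ^D$. Its density in $f:\ZZ_N\to\RR$ is
\[
 T_S(f)=\EE_{x\in\ZZ_N,\,d\in\ZZ_N^D}\prod_{a\in S}f(x+a\cdot d).
\]
Fix a pattern $S$ with $k=|S|\ge3$, write $T=T_S$, and define $\cE_{p,r}$ as above. Progressions correspond to $S=\{0,\dots,k-1\}$. We write $\|\cdot\|_U$ for the Gowers $U^{k-1}$ norm.

By a \emph{nilmanifold} we mean a connected filtered nilmanifold $Y=G/\Gamma$ of degree at most $k-2$, with its Haar probability measure; see Section~\ref{sec:nil}. When $k=3$, these are the tori. A \emph{model} is a Borel function $F:Y\to[0,1]$ on some nilmanifold. For $R\subseteq S$, set
\[
 T_R(F)=\EE\prod_{a\in R}F(h(a)\Gamma),\qquad I_p(F)=\int_YJ_p(F),
\]
where $h$ is a Haar-random polynomial map $\ZZ^D\to G$, taken modulo $\Gamma$-valued maps. On a torus of degree one, $h(a)=x+a\cdot d$ with $x$ and $d$ uniform. Call $F$ \emph{feasible} if $(r-p)(T(F)-r^k)\ge0$, and define
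\begin{equation}\label{eq:Phi}
 \Phi(p,r)=\inf\{I_p(F):F\text{ is a feasible model}\}.
\end{equation}
An \emph{optimizer} is a model attaining this infimum. Since the dimension is unrestricted, compactness does not guarantee that one exists.

We say that $A\subseteq\ZZ_N$ is \emph{$\eps$-approximated} by a continuous model $F$ on $G/\Gamma$ if
\[
 \|\1_A-F(g(\cdot)\Gamma)\|_U\le\eps
\]
for some $N$-periodic polynomial sequence $g$. It is \emph{$\eps$-close} to $F$ if, in addition, $|T_R(\1_A)-T_R(F)|\le\eps$ for all $R\subseteq S$. In that case $|A|/N$ is within $\eps$ of $\int F$.

\begin{theorem}\label{thm:ldp}
Let $S$ be a pattern with $|S|\ge3$, and let $p,r\in(0,1)$ be distinct. Then optimizers exist, each agrees almost everywhere with a continuous function, and
\[
 \lim_{N\to\infty,\ N\text{ prime}}\frac1N\log\PP(\cE_{p,r})=-\Phi(p,r).
\]
Moreover, there is a nilmanifold $X=X(S,p,r)$ with the following property. For every $\eps>0$ there are $c>0$, a finite set $\mathcal O$ of continuous optimizers, and a finite set $\mathcal F$ of continuous models on $X$ such that, for all large primes $N$,
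\[
 \PP\bigl(A\text{ is $\eps$-close to a member of $\mathcal O$ and $\eps$-approximated by a member of }\mathcal F\bigm|\cE_{p,r}\bigr)\ge1-e^{-cN}.
\]
\end{theorem}

The convergence assertion is an entropy version of theorems of Croot~\cite{Croot} and Candela and Sisask~\cite{CS} on minimum pattern densities, and we use the periodic higher-order Fourier analysis of~\cite{CS}. The main new assertions are that the infimum is attained and that $X$ is independent of $\eps$.

For the phase diagram, put
\begin{equation}\label{eq:lambda}
 \lambda(p,r)=\log\frac{r(1-p)}{p(1-r)},\qquad
 \lambda_\pm(r)=\inf\left\{\frac{I_r(F)}{|r-\int F|}:T(F)=r^k,\ \pm\Bigl(r-\int F\Bigr)>0\right\},
\end{equation}
where $F$ ranges over models. Define $p_\pm(r)$ by $\lambda(p_\pm(r),r)=\pm\lambda_\pm(r)$.

\begin{theorem}\label{thm:phase}
Let $S=\{0,\dots,k-1\}$ with $k\ge3$. The functions $p_\pm$ are continuous on $(0,1)$, and $0<p_+(r)<r<p_-(r)<1$. For $p\ne r$, the following hold.
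\begin{enumerate}[label=(\roman*)]
\item If $p_+(r)<p<p_-(r)$, every optimizer is the constant $r$.
\item If $p\notin[p_+(r),p_-(r)]$, no optimizer is constant, and $\Phi(p,r)<J_p(r)$.
\item If $p=p_\pm(r)$, there are both constant and nonconstant optimizers, and $\Phi(\cdot,r)$ is not differentiable at $p$.
\item Every nonconstant optimizer satisfies $|r-\int F|\ge4^{-k}r^{2k-2}|\lambda(p,r)|^{-3}$.
\end{enumerate}
Furthermore, for each $r$, the values $p\in(0,r]$ that satisfy the condition of Theorem~\ref{thm:bgsz} form a compact subset of $(p_+(r),r]$.
\end{theorem}

We do not have a closed form for $p_\pm$. Our last result describes both ends of the upper-tail boundary.

\begin{theorem}\label{thm:ends}
For $k$-term progressions,
\[
 \frac r{p_+(r)}-1=\Bigl(\frac32+o(1)\Bigr)\Bigl(k(k-1)\,r^{k-2}\log^2\frac1r\Bigr)^{1/3}\quad(r\downarrow0),
 \qquad
 \log\frac1{p_+(r)}=\Theta_k\bigl((1-r)^{-2}\bigr)\quad(r\uparrow1).
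\]
\end{theorem}

\subsection{Proof strategy}

\begin{enumerate}[label=(\roman*),leftmargin=2.2em]
\item \emph{Finite-dimensional optimizers (Theorem~\ref{thm:ldp}).}
Near-optimal functions on cyclic groups have a limit $f$ on an ultraproduct. We project $f$ onto a factor coming from a nilmanifold and call the remainder $e$. By strong convexity, discarding $e$ saves at least $2\|e\|_2^2$ in relative entropy. We choose the factor so that discarding $e$ changes the pattern density by only a small multiple of $\|e\|_2^2$. The linear terms vanish because the factor is closed under taking dual functions. The quadratic terms are small because they come from Hilbert--Schmidt operators whose large directions can be added to the factor. Optimality then forces $e=0$. See Sections~\ref{sec:regularity} and~\ref{sec:ldp}.

Lim et al.~\cite{LIKNY} use a comparison of this general form for a rank-one decomposition of graphons, in which orthogonality removes the linear term and strong convexity absorbs the remainder. Our energy increment is a variant of that of Green and Tao~\cite{GT}.

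\item \emph{The phase diagram (Theorems~\ref{thm:phase} and~\ref{thm:ends}).}
At fixed progression density, the cost is affine in the log-odds $\lambda(p,r)$. Any two terms of a random progression are independent, so a mean-zero perturbation of a constant affects $T$ only at third order, while its cost is of second order. Nonconstant optimizers therefore stay away from the constant, and coexistence on the boundary follows by taking a limit. Radin and Sadun~\cite{RS} exploited the same competition of orders for triangles at fixed edge density. Chin~\cite{Chin} recently proved a first-order transition for lower tails in sparse random graphs, also without identifying the nonconstant optimizer. See Sections~\ref{sec:phase} and~\ref{sec:ends}.
\end{enumerate}

\paragraph{Organization.}
Section~\ref{sec:prelim} collects definitions and quoted results. Section~\ref{sec:regularity} proves a regularity lemma with quadratic error. The three theorems are proved in Sections~\ref{sec:ldp}--\ref{sec:ends}, and Section~\ref{sec:remarks} lists remaining questions. Appendix~\ref{app:factor} contains a factorization argument.

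\section{Preliminaries}\label{sec:prelim}

Throughout, $N$ is a prime that is large in terms of $S$. Norms and inner products are taken with respect to probability measures, and $I_p(f)=\int J_p(f)$ on any probability space. Implicit constants may depend on $S$.

\subsection{Pattern densities}

Let $(y_a)_{a\in S}$ be pairwise independent random variables with a common law, for instance $y_a=x+a\cdot d$ in $\ZZ_N$. For $R\subseteq S$ and bounded functions $u_a$, write $T_R((u_a))=\EE\prod_{a\in R}u_a(y_a)$. If $a,b,c\in R$ are distinct and the remaining functions are bounded by $1$, then Cauchy--Schwarz gives
\begin{equation}\label{eq:three}
 |T_R((u_a))|\le\|u_a\|_1\|u_b\|_2\|u_c\|_2.
\end{equation}
For $j=|R|\ge2$ and $z_a\ge0$, the AM--GM inequality reads
\begin{equation}\label{eq:amgm}
 \prod_{a\in R}z_a\le\binom j2^{-1}\sum_{\{a,b\}\subseteq R}(z_az_b)^{j/2}.
\end{equation}
By homogeneity, it implies
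\begin{equation}\label{eq:holder}
 |T_R((u_a))|\le\prod_{a\in R}\|u_a\|_{j/2}.
\end{equation}
If $F$ takes values in $[0,1]$, $\rho=\int F$, and $u=F-\rho$, then pairwise independence and~\eqref{eq:three} give
\begin{equation}\label{eq:cubic}
 T(F)-\rho^k=\sum_{|R|\ge3}\rho^{k-|R|}T_R(u),
 \qquad |T(F)-\rho^k|\le2^k\|u\|_1\|u\|_2^2.
\end{equation}
On $\ZZ_N$, the generalized von Neumann inequality (see~\cite{GW}) states that
\begin{equation}\label{eq:gvn}
 |T_R((u_a))|\le\|u_b\|_U\prod_{a\in R\setminus\{b\}}\|u_a\|_\infty\qquad(b\in R\subseteq S).
\end{equation}
In particular, $|T_R(f)-T_R(f')|\le k\|f-f'\|_U$ for $[0,1]$-valued $f,f'$. Finally, suppose that the values of $\xi:\ZZ_N\to[-M,M]$ are independent with mean zero. Only degenerate cubes contribute to the expected Gowers average, so
\begin{equation}\label{eq:sampling}
 \EE\|\xi\|_U^{2^{k-1}}=O(M^{2^{k-1}}/N).
\end{equation}

\subsection{Nilmanifolds and periodic sequences}\label{sec:nil}

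We follow~\cite{CS,GT}. Put $s=k-2$. A nilmanifold $G/\Gamma$ consists of a connected, simply connected nilpotent Lie group $G$, a lattice $\Gamma$, and closed connected subgroups
\[
 G=G_0=G_1\supseteq\dots\supseteq G_{s+1}=\{1\}
\]
such that $[G_i,G_j]\subseteq G_{i+j}$ and $\Gamma_j=\Gamma\cap G_j$ is cocompact in $G_j$. Each nilmanifold carries a fixed Mal'cev basis, which defines a metric and the complexity of a character. There are countably many nilmanifolds up to isomorphism.

The polynomial maps $\ZZ^D\to G$ are those with a Taylor expansion $h(n)=\prod_{|j|\le s}h_j^{\binom nj}$, where $h_j\in G_{|j|}$. The coefficients are unique, and they lie in $\Gamma$ exactly when $h$ is $\Gamma$-valued. Under pointwise multiplication, these maps form a nilpotent Lie group $P=\poly(\ZZ^D,G_\bullet)$, in which the $\Gamma$-valued maps form a lattice $P_\Gamma$. A Haar-random polynomial map is a Haar-random element of $P/P_\Gamma$. A polynomial sequence $g:\ZZ\to G$ is \emph{$N$-periodic} if $g(n+N)\Gamma=g(n)\Gamma$ for all $n$.

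A \emph{$j$th-level character}, for $1\le j\le s$, is a continuous homomorphism $\xi:G_j\to\RR$ that is integer-valued on $\Gamma_j$ and vanishes on $G_{j+1}$ and on every $[G_i,G_{j-i}]$. Only finitely many have complexity at most $M$. The sequence $g$ is \emph{$M$-irrational} if $\xi(g_j)\notin\ZZ$ for every $j$ and every nontrivial $j$th-level character $\xi$ of complexity at most $M$.

\begin{theorem}[{Candela--Sisask~\cite[Theorems 3.3 and 4.1, and Section 6]{CS}}]\label{thm:CS}
The following statements hold.
\begin{enumerate}[label=(\alph*)]
\item For each $\delta>0$ there are $c,M>0$ and a finite list of nilmanifolds with the following property. If $N$ is prime and $u:\ZZ_N\to[-1,1]$ has $\|u\|_U\ge\delta$, then $|\EE_xu(x)F(g(x)\Gamma)|\ge c$ for some $G/\Gamma$ in the list, some $N$-periodic $g$, and some $F$ of Lipschitz norm at most $M$.
\item Let $R\subset\ZZ^{D'}$ be any pattern, and let $F_a$, $a\in R$, be Lipschitz functions on $G/\Gamma$. If $g$ is $N$-periodic and $M$-irrational, then $T_R((F_a(g(\cdot)\Gamma)))=T_R((F_a))+o(1)$ as $M\to\infty$, uniformly in $g$ and $N$.
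\item For every nilmanifold, every $M$, and every sufficiently large prime $N$, there is an $N$-periodic, $M$-irrational polynomial sequence.
\end{enumerate}
\end{theorem}

The Lipschitz norm includes the supremum norm. Part~(a) rests on work of Szegedy~\cite{Sz}; Manners~\cite{Man} derived it from the inverse theorem of Green, Tao, and Ziegler~\cite{GTZ}. Part~(b) rests on the counting lemma of~\cite{GT}, whose flag hypothesis holds for translation-invariant systems. Its main term is stated there as an integral over the Leibman nilmanifold. For the forms $x+a\cdot d$, the Leibman group is generated by the tuples $(z^{q(a)})_{a\in R}$ with $z\in G_j$ and $q$ a real polynomial of degree at most $j$. This group is the image of $\poly(\ZZ^{D'},G_\bullet)$ under evaluation on $R$, so the two main terms agree. Here and below we use that a continuous surjective homomorphism mapping one lattice into another sends Haar measure to Haar measure.

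Approximating a model by Lipschitz models in $L^1$, and applying (b) and (c) diagonally, gives the following.

\begin{lemma}[Realization]\label{lem:realize}
For every model $F$ there are $f_N:\ZZ_N\to[0,1]$ such that, along the primes, $T(f_N)\to T(F)$ and $\EE\varphi(f_N)\to\int\varphi(F)$ for every continuous $\varphi:[0,1]\to\RR$.
\end{lemma}

Let $P^0\le P$ consist of the maps with $h(0)=1$. For $a\in S$, define the \emph{dual function} of a model $F$ by
\[
 \cD_aF(z\Gamma)=\EE_{h\in P^0/(P^0\cap P_\Gamma)}\prod_{b\in S\setminus\{a\}}F(zh(b-a)\Gamma).
\]
It is well defined because conjugation by $\Gamma$ preserves $P^0$ and its lattice.

\begin{lemma}[Dual functions]\label{lem:dual}
For Haar-random $h$, the points $y_a=h(a)\Gamma$ are pairwise independent and Haar distributed. For every model $F$, the function $\cD_aF$ is continuous, and
\[
 \cD_aF(y_a)=\EE\Bigl[\prod_{b\ne a}F(y_b)\Bigm|y_a\Bigr],\qquad \|\cD_aF\|_2^2=T_{S_a}(F),
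\]
where $S_a=\{(b-a,0),(0,b-a):b\in S\setminus\{a\}\}\subset\ZZ^{2D}$.
\end{lemma}

\begin{proof}
Translations of $\ZZ^D$ preserve $P$ and $P_\Gamma$, so assume $a=0$. Since $P=G\ltimes P^0$ and $P_\Gamma=\Gamma\ltimes(P^0\cap P_\Gamma)$, a Haar-random map has the form $zh$, with $z$ uniform in a fundamental domain for $\Gamma$ and $h$ independently Haar-random in the quotient of $P^0$. This gives the first identity.

For $b\ne0$, evaluation at $b$ maps $P^0$ onto $G$. Hence $zh(b)\Gamma$ is Haar distributed for every $z$. This proves pairwise independence and the bound $\|\cD_aF-\cD_aF'\|_\infty\le k\|F-F'\|_1$. The dual of a continuous model is continuous, so $\cD_aF$ is a uniform limit of continuous functions.

For the last identity, restrict a polynomial map on $\ZZ^{2D}$ that is trivial at the origin to the two coordinate copies of $\ZZ^D$. This homomorphism is onto $P^0\times P^0$, as the maps $(n,n')\mapsto h(n)h'(n')$ show. The two restrictions of a Haar-random map are therefore conditionally independent given its value at the origin.
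\end{proof}

\subsection{Ultraproducts}

Given primes $N_i\to\infty$ and a nonprincipal ultrafilter $\omega$, let $\bZ=\prod_\omega\ZZ_{N_i}$ with its Loeb probability measure; see~\cite{Sz}. Every bounded measurable $f$ on $\bZ$ agrees almost everywhere with an ultralimit $\lim_\omega f_i$ of functions obeying the same bounds, and $\int f=\lim_\omega\EE f_i$. On $\ZZ_N$, put $\cD_af(x)=\EE_d\prod_{b\ne a}f(x+(b-a)\cdot d)$. We define $T_R$, $\|\cdot\|_U$, and $\cD_a$ on $\bZ$ by taking ultralimits. They do not depend on the representatives, and \eqref{eq:three} and \eqref{eq:gvn} remain valid. By definition, $\|\cD_af\|_2^2=T_{S_a}(f)$.

A \emph{nilfactor} is a map $\pi:\bZ\to G/\Gamma$ of the form $\pi((x_i))=\lim_\omega g^{(i)}(x_i)\Gamma$, where $g^{(i)}$ is an $N_i$-periodic polynomial sequence. It is \emph{irrational} if, for each $M$, the sequence $g^{(i)}$ is $M$-irrational for $\omega$-almost all $i$. Two nilfactors together form a nilfactor into the product nilmanifold. The next lemma is an ultralimit form of the factorization in~\cite[Section 5]{CS}; Appendix~\ref{app:factor} gives a proof.

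\begin{lemma}[Factorization]\label{lem:factor}
Every nilfactor $\pi:\bZ\to X$ equals $\iota\circ\pi'$ for an irrational nilfactor $\pi':\bZ\to Y$ and a continuous injection $\iota:Y\to X$. In particular, $\pi$ and $\pi'$ generate the same $\sigma$-algebra.
\end{lemma}

\section{A regularity lemma with quadratic error}\label{sec:regularity}

For a nilfactor $\pi$, let $\Pi$ denote conditional expectation given $\pi$. This section proves the following statement.

\begin{proposition}[Quadratic regularity]\label{prop:regularity}
For every $\eta\in(0,1)$ there is a nilmanifold $X$, depending only on $k$ and $\eta$, with the following property. For every ultraproduct $\bZ$ and every measurable $f:\bZ\to[0,1]$, there is a nilfactor $\pi:\bZ\to X$ such that $e=f-\Pi f$ satisfies
\[
 \|e\|_U\le\eta,\qquad |T(f)-T(\Pi f)|\le C_k(\eta+\|e\|_2)\|e\|_2^2,
\]
where $C_k=2^k+k^3$.
\end{proposition}

We first show that nilfactors are closed under taking dual functions.

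\begin{lemma}[Closure]\label{lem:closure}
An irrational nilfactor $\pi':\bZ\to Y$ is measure preserving. For every model $F$ on $Y$ and every pattern $R$,
\[
 T_R(F\circ\pi')=T_R(F),\qquad \cD_a(F\circ\pi')=(\cD_aF)\circ\pi'\quad\text{a.e.}
\]
\end{lemma}

\begin{proof}
Theorem~\ref{thm:CS}(b) gives $T_R((F_b\circ\pi'))=T_R((F_b))$ for Lipschitz functions. Taking all but one equal to $1$ shows that $\pi'$ is measure preserving. The identity then extends to bounded Borel functions by $L^1$ approximation.

Let $u=\cD_a(F\circ\pi')$. Placing an arbitrary test function at position $a$ shows that $\EE[u\mid\pi']=(\cD_aF)\circ\pi'$. By Lemma~\ref{lem:dual},
\[
 \|u\|_2^2=T_{S_a}(F\circ\pi')=T_{S_a}(F)=\|\cD_aF\|_2^2.
\]
Thus $u$ has the same norm as its projection, and the two are equal.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:regularity}]
\emph{The second-variation operators.}
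Order $S$ arbitrarily. For $a<b$, let $\langle K_{ab}u,v\rangle$ be the pattern density with $u$ at position $a$, $v$ at position $b$, and $f$ elsewhere. Pairwise independence gives $|\langle K_{ab}u,v\rangle|\le\|u\|_1\|v\|_1$. Hence $K=K_{ab}$ is an operator on $L^2(\bZ)$ satisfying
\begin{equation}\label{eq:Kbound}
 \|Ku\|_\infty\le\|u\|_2,\qquad\|K^*v\|_\infty\le\|v\|_2.
\end{equation}
If $u_1,\dots,u_n$ are bounded and orthonormal, then so are the products $u_j(y_a)u_l(y_b)$. Bessel's inequality gives $\sum_{j,l}\langle Ku_j,u_l\rangle^2\le1$. Since bounded functions are dense, $\|K\|_{\HS}\le1$.

\medskip\noindent\emph{Energy increment.}
We find $\pi$ such that
\begin{equation}\label{eq:regular}
 \|f-\Pi f\|_U\le\eta,\qquad\|K_{ab}(1-\Pi)\|_{\mathrm{op}}\le\eta\quad(a<b).
\end{equation}
Define the energy of $\pi$ to be $\|\Pi f\|_2^2+\sum_{a<b}\|K_{ab}\Pi\|_{\HS}^2$. It is at most $k^2$, and each summand is nondecreasing under refinement.

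Suppose that~\eqref{eq:regular} fails. If the first inequality fails, put $\varphi=f-\Pi f$. Otherwise, choose $K=K_{ab}$ and a unit vector $v$ such that $\varphi=(1-\Pi)K^*v$ has $\|\varphi\|_2>\eta$. In this case $\|\varphi\|_2\le1$ and $\|\varphi\|_2^2=\langle K\varphi,v\rangle\le\|K\varphi\|_2$. By~\eqref{eq:gvn} and~\eqref{eq:Kbound},
\[
 \eta^4<\langle K\varphi,K\varphi\rangle\le\|\varphi\|_U\|K\varphi\|_\infty\le\|\varphi\|_U.
\]
In both cases, $\|\varphi\|_\infty\le2$ and $\|\varphi\|_U>\eta^4$.

Let $X_0$ be the product of the nilmanifolds listed in Theorem~\ref{thm:CS}(a) for $\delta=\eta^4/2$. Apply that statement to representatives of $\varphi/2$. By Arzel\`a--Ascoli, the resulting Lipschitz functions converge uniformly along $\omega$. We obtain a nilfactor $\pi_0:\bZ\to X_0$ with $\|\EE[\varphi\mid\pi_0]\|_2\ge c_0$, where $c_0>0$ depends only on $k,\eta$. Let $\widetilde\Pi$ be the projection associated with $(\pi,\pi_0)$. Then $\widetilde\Pi\varphi$ has norm at least $c_0$, and it equals $(\widetilde\Pi-\Pi)f$ or $(\widetilde\Pi-\Pi)K^*v$. Since
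\[
 \|K\widetilde\Pi\|_{\HS}^2-\|K\Pi\|_{\HS}^2=\|(\widetilde\Pi-\Pi)K^*\|_{\HS}^2,
\]
the energy increases by at least $c_0^2$ in either case. Starting from the trivial factor, we reach~\eqref{eq:regular} in at most $n=\lceil k^2/c_0^2\rceil$ steps. Take $X=X_0^n$, using constant sequences in any unused coordinates.

\medskip\noindent\emph{Counting.}
Expand $T(\Pi f+e)$ into $2^k$ terms. By Lemmas~\ref{lem:factor} and~\ref{lem:closure}, $\cD_a(\Pi f)$ is $\pi$-measurable. Thus every linear term $\langle e,\cD_a(\Pi f)\rangle$ vanishes. By~\eqref{eq:three}, every term with at least three copies of $e$ is at most $\|e\|_2^3$ in absolute value. In a term with exactly two copies, replacing the remaining copies of $\Pi f$ by $f$ causes an error of at most $k\|e\|_2^3$. The term then becomes $\langle K_{ab}e,e\rangle$, whose absolute value is at most $\eta\|e\|_2^2$ by~\eqref{eq:regular}. Summing proves the proposition.
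\end{proof}

\section{Optimizers and large deviations}\label{sec:ldp}

Fix $p\ne r$ and write $\Phi=\Phi(p,r)$. Feasibility of functions on $\ZZ_N$ or $\bZ$ is defined as for models.

\subsection{Finite-dimensional optimizers}

Let $\Delta(F)=0$ if $F$ is feasible, and $\Delta(F)=|T(F)-r^k|$ otherwise.

\begin{lemma}[Exact penalty]\label{lem:penalty}
There is $B=B(k,p,r)$ such that $\Phi\le I_p(F)+B\Delta(F)$ for every model $F$. Moreover, the infimum in~\eqref{eq:Phi} is unchanged if the constraint is made strict.
\end{lemma}

\begin{proof}
Suppose that $r>p$. Replacing $F$ by $\max(F,p)$ increases neither $I_p$ nor $\Delta$, so assume $F\ge p$. For $\theta\in[0,1]$, let $F_\theta=F+\theta(1-F)$. Convexity of $J_p$ and the inequality $\sum(1-z_a)\ge1-\prod z_a$ give
\[
 I_p(F_\theta)\le I_p(F)+\theta J_p(1),\qquad T(F_\theta)\ge T(F)+\theta p^{k-1}(1-T(F)).
\]
Thus $F_\theta$ is feasible for $\theta=\min\{1,\Delta(F)/(p^{k-1}(1-r^k))\}$. If $r<p$, take $F_\theta=(1-\theta)F$. Its cost is at most $I_p(F)+\theta J_p(0)$, and it is feasible for $\theta=\min\{1,\Delta(F)/r^k\}$. In both cases, if $F$ is already feasible, then $F_\theta$ is strictly feasible for every $\theta>0$.
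\end{proof}

\begin{lemma}[Continuity of optimizers]\label{lem:EL}
Every optimizer satisfies $T(F)=r^k$ and agrees almost everywhere with a continuous function taking values in $(0,1)$.
\end{lemma}

\begin{proof}
Truncation at $p$ shows that $(r-p)(F-p)\ge0$ a.e. If the constraint were strict, moving $F$ slightly toward $p$ would lower its cost. Hence $T(F)=r^k$.

Put $w=\sum_a\cD_aF$, which is continuous and nonnegative. We have $\langle w,F\rangle=kr^k>0$. Also $\langle w,1-F\rangle>0$, because $w\ge kp^{k-1}$ and $F\not\equiv1$ when $r>p$, while $F\le p$ when $r<p$. Therefore, for some $\beta\in\RR$, the continuous function
\[
 H=\frac{pe^{\beta w}}{1-p+pe^{\beta w}}
\]
satisfies $\langle w,H-F\rangle=0$. Then $T(F+\theta(H-F))=r^k+O(\theta^2)$. Lemma~\ref{lem:penalty} and convexity give $\Phi\le(1-\theta)\Phi+\theta I_p(H)+O(B\theta^2)$, so $I_p(H)\ge I_p(F)$. On the other hand, $J_p'(H)=\beta w$ and $J_p''\ge4$ imply $I_p(F)\ge I_p(H)+2\|F-H\|_2^2$. Thus $F=H$ a.e.
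\end{proof}

\begin{proposition}[Rigidity]\label{prop:rigidity}
There is a nilmanifold $X=X(S,p,r)$ with the following property. Let $f:\bZ\to[0,1]$ be a feasible function on any ultraproduct, with $I_p(f)\le\Phi$. Then $I_p(f)=\Phi$, and
\[
 f=F\circ\pi'=H\circ\pi\quad\text{a.e.},
\]
where $F$ is a continuous optimizer, $\pi'$ is an irrational nilfactor, $H$ is a continuous model on $X$, and $\pi$ is a nilfactor into $X$.
\end{proposition}

\begin{proof}
Choose $\eta$ so small that $BC_k(\eta+\sqrt{Bk\eta})\le1$. Take $X$, $\pi$, and $e$ from Proposition~\ref{prop:regularity}. Write $\pi=\iota\circ\pi'$ as in Lemma~\ref{lem:factor}, so that $\Pi f=F\circ\pi'$ for a model $F$. By Lemma~\ref{lem:closure}, $F$ and $\Pi f$ have the same cost and the same pattern density.

The function $J_p(z)-2z^2$ is convex. Conditional Jensen and Lemma~\ref{lem:penalty} therefore give
\[
 2\|e\|_2^2\le I_p(f)-I_p(F)\le\Phi-I_p(F)\le B\,|T(f)-T(\Pi f)|.
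\]
By~\eqref{eq:gvn}, the right-hand side is at most $Bk\eta$, so $\|e\|_2\le\sqrt{Bk\eta}$. Proposition~\ref{prop:regularity} now bounds the same right-hand side by $\|e\|_2^2$. Hence $e=0$.

It follows that $F$ is an optimizer and $I_p(f)=\Phi$. By Lemma~\ref{lem:EL}, we may take $F$ continuous. Let $H:X\to[0,1]$ be a Tietze extension of $F\circ\iota^{-1}$.
\end{proof}

\subsection{Proof of the large-deviation theorem}

The passage from probabilities to entropy is a covering argument of a familiar kind; compare~\cite{CookD,Csi}. We include it because we need it for arbitrary events.

\begin{lemma}[Entropy bound for events]\label{lem:events}
Let $N_i\to\infty$ be primes, and let $\mathcal B_i$ be nonempty families of subsets of $\ZZ_{N_i}$. There are $A_i\in\mathcal B_i$ and $f_i:\ZZ_{N_i}\to[0,1]$ with
\[
 \|\1_{A_i}-f_i\|_U\to0,\qquad I_p(f_i)\le-N_i^{-1}\log\PP(\mathcal B_i)+o(1).
\]
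\end{lemma}

\begin{proof}
Suppress the index $i$, and put $q=1/\log N$. Given a set $A$, retain each of its elements independently with probability $q$. By~\eqref{eq:sampling} and Markov's inequality, for large $N$ some outcome $A'$ satisfies
\[
 |A'|\le2qN,\qquad\|\1_A-q^{-1}\1_{A'}\|_U\le q.
\]
There are $e^{o(N)}$ possible sets $A'$. Hence some subfamily $\mathcal K\subseteq\mathcal B$ with $\PP(\mathcal K)\ge e^{-o(N)}\PP(\mathcal B)$ shares the same $A'$. The function $f=\EE[\1_A\mid\mathcal K]$ is within $2q$ of every member of $\mathcal K$ in the $U$-norm. Finally, $-\log\PP(\mathcal K)$ is the relative entropy of $\PP(\,\cdot\mid\mathcal K)$ with respect to the product measure $\PP$. It is at least the sum of the marginal relative entropies, which is $NI_p(f)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ldp}]
\emph{Lower bound.}
Let $F$ be strictly feasible, and take $f_N$ from Lemma~\ref{lem:realize}. Let $\mathbb Q$ be the product measure with inclusion probabilities $f_N$. By~\eqref{eq:gvn} and~\eqref{eq:sampling}, $\mathbb Q(\cE_{p,r})\to1$. The data-processing inequality gives
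\[
 NI_p(f_N)\ge-\mathbb Q(\cE_{p,r})\log\PP(\cE_{p,r})-\log2.
\]
Together with Lemma~\ref{lem:penalty}, this yields
\begin{equation}\label{eq:lower}
 \PP(\cE_{p,r})\ge e^{-(\Phi+o(1))N}.
\end{equation}

\medskip\noindent\emph{Upper bound and attainment.}
Choose primes $N_i$ along which $-N^{-1}\log\PP(\cE_{p,r})$ tends to its lower limit $\Phi'\le\Phi$. Apply Lemma~\ref{lem:events} to these events. The ultralimit $f$ of the resulting functions is feasible and has $I_p(f)\le\Phi'$. Proposition~\ref{prop:rigidity} shows that $\Phi'=\Phi$ and that an optimizer exists. Continuity is Lemma~\ref{lem:EL}.

\medskip\noindent\emph{Conditional structure.}
Let $X$ be as in Proposition~\ref{prop:rigidity}, and let $H_1,H_2,\dots$ be uniformly dense among continuous models on $X$. Choose continuous optimizers $F_1,F_2,\dots$ that include a uniformly dense set of the continuous optimizers on each of the countably many nilmanifolds.

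Suppose the assertion fails for some $\eps$. For each $i$, it then fails with $c=1/i$, $\mathcal O=\{F_1,\dots,F_i\}$, and $\mathcal F=\{H_1,\dots,H_i\}$ at some prime $N_i>i$. By~\eqref{eq:lower}, the family $\mathcal B_i\subseteq\cE_{p,r}$ of sets violating the conclusion has probability at least $e^{-(\Phi+o(1))N_i}$. Lemma~\ref{lem:events} gives $A_i\in\mathcal B_i$ and a feasible ultralimit $f$ with $I_p(f)\le\Phi$. Write $f=F\circ\pi'=H\circ\pi$ as in Proposition~\ref{prop:rigidity}. By~\eqref{eq:gvn} and Lemma~\ref{lem:closure}, for $\omega$-almost all $i$ the set $A_i$ is $\eps/2$-close to $F$ and $\eps/2$-approximated by $H$. Replacing $F$ and $H$ by members of our sequences within uniform distance $\eps/(2k)$ contradicts $A_i\in\mathcal B_i$ for large $i$.
\end{proof}

\section{The phase boundary}\label{sec:phase}

From now on, $S=\{0,\dots,k-1\}$. For a model with $T(F)=r^k$, write $\delta(F)=r-\int F$. Integrating $J_p(z)-J_p(r)=J_r(z)+\lambda(p,r)(z-r)$ gives
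\begin{equation}\label{eq:affine}
 I_p(F)-J_p(r)=I_r(F)-\lambda(p,r)\delta(F).
\end{equation}
The same identity organizes the graph problem in~\cite{LIKNY}. There, the excess cost at the boundary is quadratic in the density deficit. For progressions, a small deficit is much more expensive.

\begin{lemma}[Cost of a density deficit]\label{lem:gap}
Put $\kappa(r)=(2^{-k}r^{k-1})^{2/3}$. Every model with $T(F)=r^k$ satisfies $I_r(F)\ge\kappa(r)|\delta(F)|^{2/3}$. If, in addition, $F$ is nonconstant and $I_r(F)\le\lambda\delta(F)$, then
\begin{equation}\label{eq:jump}
 |\delta(F)|\ge(\kappa(r)/|\lambda|)^3.
\end{equation}
Moreover, $\kappa(r)\le\lambda_\pm(r)<\infty$.
\end{lemma}

\begin{proof}
Let $\rho=\int F$. Since $\|F-\rho\|_2^2\le\|F-r\|_2^2\le I_r(F)$, inequality~\eqref{eq:cubic} gives
\[
 r^{k-1}|\delta(F)|\le|r^k-\rho^k|\le2^kI_r(F)^{3/2}.
\]
This proves the first assertion and the lower bound on $\lambda_\pm$. If $0<I_r(F)\le\lambda\delta(F)$, then $\delta(F)\ne0$, and~\eqref{eq:jump} follows.

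For finiteness, let $u_0(x)=\frac12(\cos2\pi x+\cos4\pi x)$ on the circle of degree one. Its Fourier coefficients are nonnegative, so $T_R(u_0)\ge0$ for all $R$. Also $T_{\{0,1,2\}}(u_0)=\sum_n\widehat u_0(n)^2\widehat u_0(-2n)>0$. Thus
\begin{equation}\label{eq:tau}
 \tau:=\sum_{|R|=3}T_R(u_0)>0.
\end{equation}
We have $T(\rho(1+\theta u_0))=\rho^k(1+\tau\theta^3+O(\theta^4))$. For small $\theta\ne0$, choose $\rho$ so that this equals $r^k$. The resulting model has a deficit with the sign of $\theta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:phase}]
\emph{The phases.}
Lemma~\ref{lem:gap} gives the stated ordering of $p_\pm(r)$. By Lemma~\ref{lem:EL}, it suffices to minimize~\eqref{eq:affine} over models with $T(F)=r^k$. If $-\lambda_-(r)<\lambda(p,r)<\lambda_+(r)$, then~\eqref{eq:affine} is positive for every nonconstant model. At the endpoints of this interval it is nonnegative, and outside the closed interval it is negative for some model. This proves (i), (ii), and the optimality of the constant in (iii). Part~(iv) is~\eqref{eq:jump}.

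\medskip\noindent\emph{A compactness claim.}
Suppose that $r_n\to r$ and that $F_n$ are nonconstant models with
\[
 T(F_n)=r_n^k,\qquad I_{r_n}(F_n)=\lambda_n\Bigl(r_n-\int F_n\Bigr),\qquad\lambda_n\to\lambda\in[-\lambda_-(r),\lambda_+(r)].
\]
We claim that $\lambda\ne0$ and that there is a nonconstant optimizer at the pair $(p,r)$ with $\lambda(p,r)=\lambda$.

By~\eqref{eq:jump}, both $|\lambda_n|$ and $|r_n-\int F_n|$ are bounded away from zero. Use Lemma~\ref{lem:realize} to realize the mean, the progression density, and the $I_r$-value of $F_n$ to within $1/n$ on a cyclic group of prime order greater than $n$. Let $f$ be the ultralimit. Since $J_{r_n}\to J_r$ uniformly,
\[
 T(f)=r^k,\qquad\int f\ne r,\qquad I_r(f)=\lambda\Bigl(r-\int f\Bigr).
\]
Thus $I_p(f)=J_p(r)=\Phi(p,r)$, and Proposition~\ref{prop:rigidity} proves the claim.

\medskip\noindent\emph{Coexistence and continuity.}
Apply the claim with $r_n=r$ to minimizing sequences in~\eqref{eq:lambda}. We obtain a nonconstant optimizer $F_*$ at each of $p_\pm(r)$. By~\eqref{eq:affine},
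\[
 \Phi(p,r)-J_p(r)\le-\bigl(\lambda(p,r)-\lambda(p_\pm(r),r)\bigr)\delta(F_*).
\]
The left-hand side vanishes on the replica-symmetric side of $p_\pm(r)$ and decreases at least linearly on the other side. This completes (iii).

Now let $r_n\to r$. By Lemma~\ref{lem:EL}, $(r_n/r)F_*$ is a model for large $n$. Its progression density is $r_n^k$, so $\limsup\lambda_\pm(r_n)\le\lambda_\pm(r)$. If a subsequence had a strictly smaller limit, we could apply the claim to the nonconstant optimizers at $(p_\pm(r_n),r_n)$ and contradict (i). Hence $\lambda_\pm$ and $p_\pm$ are continuous.

\medskip\noindent\emph{Comparison with the convex minorant.}
Suppose that $p<r$ satisfies the condition of Theorem~\ref{thm:bgsz}. We repeat the argument of~\cite{BGSZ} for models. The supporting line has slope $b>0$, so~\eqref{eq:holder} shows that every optimizer satisfies
\[
 J_p(r)\ge I_p(F)\ge J_p(r)+b\Bigl(\int F^{k/2}-r^{k/2}\Bigr)\ge J_p(r).
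\]
Thus equality holds almost surely in~\eqref{eq:amgm} with $z_a=F(y_a)$. Since $F>0$, it follows that $F(y_0)=F(y_1)$ almost surely. These variables are independent, so $F$ is constant. By (ii) and (iii), $p>p_+(r)$. The condition of Theorem~\ref{thm:bgsz} is closed in $p\in(0,r]$, which proves the last assertion.
\end{proof}

\section{The ends of the upper-tail boundary}\label{sec:ends}

By the definition of $p_+$, Theorem~\ref{thm:ends} follows from the two propositions in this section. We use three elementary consequences of $J_\rho''(z)\ge1/z$:
\begin{equation}\label{eq:J}
 J_\rho(\rho+u)\ge\frac{u^2}{4\rho}\quad(|u|\le\rho),\qquad
 J_\rho(\rho+u)\ge\max\Bigl\{\frac u3,\ u\Bigl(\log\frac u\rho-1\Bigr)\Bigr\}\quad(u\ge\rho).
\end{equation}
We also use $J_\rho(z)\le(z-\rho)^2/(\rho(1-\rho))$.

\subsection{Small target density}

Extending a theorem of Green and Sisask~\cite{GS}, it is shown in~\cite[Theorem 2.4]{BGSZ} that there is $c_k>0$ such that, for prime $N$, every $A\subseteq\ZZ_N$ with $|A|\le c_kN$ satisfies $N^2T(\1_A)\le|A|^2/(k-1)+(k-1)/4$. Lemma~\ref{lem:realize} and random rounding by~\eqref{eq:sampling} transfer this to models:
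\begin{equation}\label{eq:extremal}
 T(F)\le\frac1{k-1}\Bigl(\int F\Bigr)^2\qquad\text{whenever }\int F<c_k.
\end{equation}

\begin{proposition}
Put $L=\log(1/r)$ and $\alpha=\sqrt{k(k-1)}\,r^{k/2-1}L$. Then $\lambda_+(r)=(\frac32+o(1))\alpha^{2/3}$ as $r\downarrow0$.
\end{proposition}

\begin{proof}
For a model with $T(F)=r^k$ and mean $\rho=r(1-t)$, where $t>0$, we have
\begin{equation}\label{eq:ratio}
 \frac{I_r(F)}{\delta(F)}=\frac{I_\rho(F)}{rt}+\frac{J_r(\rho)}{rt}.
\end{equation}
The last term is at least $t/2$, and it is $(1+o(1))t/2$ when $r,t\to0$. The minimum of $\alpha t^{-1/2}+t/2$ is $\frac32\alpha^{2/3}$, attained at $t=\alpha^{2/3}$.

\medskip\noindent\emph{Upper bound.}
Take $t=\alpha^{2/3}$. For $0\le\mu\le\rho$, let $F$ equal $1$ on an arc of the circle of length $\mu$, and $b=(\rho-\mu)/(1-\mu)$ elsewhere. The arc has progression density $\mu^2/(k-1)$. With $u=F-\rho$, we have $T_R(u)=O(\mu^2)$ for $|R|\ge2$, and $T(u)=(1-b)^k\mu^2/(k-1)+O(\mu^3)$. Hence~\eqref{eq:cubic} gives, uniformly in $\mu$,
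\[
 T(F)=\rho^k+(1+o(1))\frac{\mu^2}{k-1}.
\]
By continuity, $T(F)=r^k$ for some $\mu=(1+o(1))\sqrt{k(k-1)r^kt}$. Then
\[
 I_\rho(F)\le\mu\log(1/\rho)+J_\rho(b)=(1+o(1))\mu L,
\]
so~\eqref{eq:ratio} is at most $(1+o(1))(\alpha t^{-1/2}+t/2)$.

\medskip\noindent\emph{Lower bound.}
We may assume that~\eqref{eq:ratio} is at most $2\alpha^{2/3}$. Uniformly over such models, $t=o(1)$ and $I_\rho(F)=o(rt)$. Put $m=I_\rho(F)/L$. Split $u=F-\rho$ as $u_1+u_2+u_3$ according to whether $|u|\le\rho$, $\rho<u\le1/L$, or $u>1/L$. For $3\le j\le k$, we claim that
\[
 \|u_1\|_{j/2}^j=o(r^jt),\qquad\|u_2\|_{j/2}^j=o(m^2),\qquad\int u_3\le(1+o(1))m.
\]
For the first bound, \eqref{eq:J} gives $\|u_1\|_{j/2}^j\le\rho^{j-3}\|u_1\|_2^3\le\rho^{j-3}(4\rho I_\rho(F))^{3/2}$. For the second, \eqref{eq:J} gives $u^{3/2}=o(J_\rho(\rho+u)/L)$ uniformly on $\rho<u\le1/L$; use its two lower bounds on $u\le\sqrt\rho$ and $u>\sqrt\rho$, respectively. The third follows directly from~\eqref{eq:J}.

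By~\eqref{eq:holder}, the terms of~\eqref{eq:cubic} with $|R|<k$ sum to $o(r^kt+m^2)$, and $T(u)=T(u_3)+o(r^kt+m^2)$. Applying~\eqref{eq:extremal} to $u_3$ yields
\[
 (k-o(1))r^kt\le(1+o(1))\frac{m^2}{k-1}.
\]
Thus $I_\rho(F)/(rt)\ge(1-o(1))\alpha t^{-1/2}$, and~\eqref{eq:ratio} completes the proof.
\end{proof}

\subsection{Target density close to one}

\begin{proposition}
As $q=1-r\downarrow0$, we have $\lambda_+(r)=\Theta(q^{-2})$.
\end{proposition}

\begin{proof}
\emph{Upper bound.}
Take $u_0$ and $\tau$ from~\eqref{eq:tau}, and let $F=1-m+mu_0$. Then $T(F)=(1-m)^k+\tau m^3+O(m^4)$. For small $q$, this equals $r^k$ at some $m\in(q,2q)$. For this model,
\[
 k\delta(F)\ge r^k-(1-m)^k\ge\tau q^3/2,\qquad I_r(F)\le\frac{\|F-r\|_2^2}{rq}=O(q).
\]
Hence $\lambda_+(r)=O(q^{-2})$.

\medskip\noindent\emph{Lower bound.}
Let $T(F)=r^k$ and $\delta=\delta(F)>0$. Put $H=1-F$ and $m=\int H=q+\delta$. Since $r^k\le(\int F)^2$, we have $m=O(q)$. Let $H'=\min(H,2q)$ and $m'=\int H'$. Using $I_r(F)=I_q(H)$ and~\eqref{eq:J}, we obtain
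\[
 m-m'=O(I_r(F)),\qquad\|H'-m'\|_2^2\le\|H'-q\|_2^2=O(qI_r(F)).
\]
Consider
\[
 \psi(z)=1-\sum_az_a+\sum_{a<b}z_az_b-\prod_a(1-z_a)\qquad(z\in[0,1]^S).
\]
It is nondecreasing in each variable, because $\prod_{b\ne a}(1-z_b)\ge1-\sum_{b\ne a}z_b$. Write $\Psi(H)=\EE\psi((H(y_a)))$. Pairwise independence gives
\[
 T(1-H)-(1-m)^k=\Psi(m)-\Psi(H),
\]
and likewise for $H'$ and $m'$. On constants $z$, the derivative of $\Psi$ is $O(z^2)$. Therefore, by~\eqref{eq:cubic},
\begin{align*}
 r^{k-1}\delta\le\Psi(m)-\Psi(H)
 &\le\bigl[\Psi(m)-\Psi(m')\bigr]+\bigl[\Psi(m')-\Psi(H')\bigr]\\
 &\le O(q^2)(m-m')+2^k\|H'-m'\|_1\|H'-m'\|_2^2=O(q^2I_r(F)).
\end{align*}
Thus $I_r(F)/\delta=\Omega(q^{-2})$.
\end{proof}

\section{Concluding remarks}\label{sec:remarks}

Theorems~\ref{thm:phase} and~\ref{thm:ends} show that the upper-tail transition is reentrant. For fixed $p<p_+(1/2)$, symmetry holds when $r$ is close to $p$ or to $1$, and fails at $r=1/2$. We do not know whether the symmetry-breaking values $r>p$ form a single interval.

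Theorem~\ref{thm:ldp} confines the conditioned set to one nilmanifold, but it does not identify the nonconstant optimizers. It is natural to ask whether those for the upper tail of progressions always factor through the circle, as the sparse asymptotics suggest. Our nilmanifold depends on the constant $B$ of Lemma~\ref{lem:penalty}, which diverges as $p\to0$ or $p\to1$. The argument therefore does not decide whether the extremal problems of~\cite{CS,Croot} also have finite-dimensional solutions.

\appendix

\section{Proof of the factorization lemma}\label{app:factor}

The argument adapts the dimension reduction of~\cite{GT}, in its periodic form from~\cite{CS}.

\begin{proof}[Proof of Lemma~\ref{lem:factor}]
We use induction on $\sum_j\dim G_j$. Write $g^{(i)}(0)=\beta_i\gamma_i$, with $\gamma_i\in\Gamma$ and $\beta_i$ in a fixed compact set. Replacing $g^{(i)}$ by $\beta_i^{-1}g^{(i)}\gamma_i^{-1}$ changes $\pi$ by a translation. We may therefore assume that $g^{(i)}(0)=1$.

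If $\pi$ is irrational, there is nothing to prove. Otherwise, since there are finitely many characters of bounded complexity, one nontrivial $j$th-level character takes an integer value at the Taylor coefficient $g^{(i)}_j$ for $\omega$-almost all $i$. Write this character as $\ell\xi$, where $\ell$ is a positive integer and $\xi(\Gamma_j)=\ZZ$. Fix $\gamma\in\Gamma_j$ with $\xi(\gamma)=1$.

Let $G'_\bullet$ be obtained by replacing $G_j$ with $\ker\xi$, and also $G_0$ with $\ker\xi$ if $j=1$. By the definition of a level character, this is a filtration by closed connected subgroups, each meeting $\Gamma$ cocompactly. It defines a nilmanifold of smaller total dimension that injects continuously into $G/\Gamma$.

Fix one of the indices $i$ above with $N=N_i>\ell$. Write $g=g^{(i)}$ and $\theta=\xi(g_j)$, so that $\ell\theta\in\ZZ$. For $z\in G_j$, multiplying a polynomial sequence on the right by $z^{\binom nj}$ leaves its Taylor coefficients of order less than $j$ unchanged and multiplies the $j$th by $z$. Hence
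\[
 g(n)=g'(n)\gamma^{\theta\binom nj}\qquad\text{with }g'\in\poly(\ZZ,G'_\bullet).
\]
The polynomial $\binom{Nn}j-N^j\binom nj$ has degree less than $j$, and it vanishes identically when $j=1$. Therefore
\[
 g(Nn)=g''(n)\gamma^{\theta N^j\binom nj}\qquad\text{with }g''\in\poly(\ZZ,G'_\bullet).
\]
So $\xi$ takes the value $\theta N^j$ at the $j$th Taylor coefficient of $n\mapsto g(Nn)$. This sequence is $\Gamma$-valued by periodicity, and thus $\theta N^j\in\ZZ$. Since $\ell$ is coprime to $N$, we conclude that $\theta\in\ZZ$.

It follows that $g(n)\Gamma=g'(n)\Gamma$ for all $n$, and that $g'$ is $N$-periodic in the smaller nilmanifold. The induction hypothesis, applied to the nilfactor defined by these sequences $g'$, completes the proof.
\end{proof}

\end{document}
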